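\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Bun}{Bun}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Log}{\mathbf{Log}}
\newcommand{\Gm}{\mathbf G_{\rm m}}
\newcommand{\gp}{^{\rm gp}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\NN}{\mathbf N}
\newcommand{\RR}{\mathbf R}
\newcommand{\Aff}{\mathbf A}

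\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Charts and algebraicity criteria for Olsson fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Olsson fans are covered by Olsson cones, with no separation hypothesis. This rests on a conjecture of Battistella, Carocci and Wise about \'etale stacks over a cone, which we prove for exact cones. We then give necessary and sufficient conditions for moduli of sheaves on a fan to be algebraic. Coherent sheaves form an algebraic stack exactly when the tropical Milnor fibres are connected and have no nontrivial finite covers. For vector bundles we find a weaker criterion, which is exact for fans with the resolution property. Algebraicity turns out to be undecidable, already for semistable fans over the affine line.
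\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Olsson fans and their charts}
Let $S$ be a fine, saturated logarithmic scheme. Following Battistella, Carocci and Wise \cite{BCW}, an \emph{Olsson fan} over $S$ is a logarithmic algebraic stack that is saturated and logarithmically \'etale over $S$. The local models are the \emph{Olsson precones} $S\times_{\cA_P}\cA_Q$, which are called \emph{Olsson cones} when $P\to Q$ is saturated. Two questions arise: is every fan glued from cones, and when do the vector bundles on a fan form an algebraic stack? In \cite{BCW} the first is treated for quasiseparated fans, and the second for subdivisions of one cone. We give necessary and sufficient conditions for both.

Quasiseparation enters through \cite[Proposition~3.17]{BCW}, and \cite[Remark~3.18]{BCW} conjectures that it is unnecessary there. We prove this for exact precones, which include all the cones to which that proposition is applied in constructing charts.

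\begin{theorem}\label{thm:hensel}
Let $S$ be strictly henselian and local, let $\sigma$ be an exact Olsson precone over $S$, and let $Z$ be the closed stratum of its closed fibre. For every algebraic stack $E$ that is \'etale over $\sigma$, restriction of sections $E(\sigma)\to E(Z)$ is an equivalence of groupoids.
\end{theorem}

See Theorem~\ref{thm:cell} for the proof. Exactness cannot be omitted (Remark~\ref{rem:exact}).

For a geometric point $x$ of $\Sigma$ over $s\in S$, let $G_x$ be the identity component of its automorphism group in the fibre. Let $T_x$ be the diagonalizable group with characters $\bar M\gp_{\Sigma,x}/\bar M\gp_{S,s}$.

\begin{theorem}\label{thm:charts}
Let $\Sigma$ be an algebraic stack that is logarithmically \'etale and exact over $S$. Let $x$ be a geometric point over $s$, and put $P=\bar M_{S,s}$ and $Q=\bar M_{\Sigma,x}$.
\begin{enumerate}
\item The group $G_x$ is diagonalizable and \'etale over $T_x$. After replacing $S$ by an \'etale neighbourhood of $s$, there is a strict \'etale morphism $[(S\times_{X_P}X_Q)/G_x]\to\Sigma$ whose image contains $x$.
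\item An Olsson fan has a strict \'etale cover by Olsson cones if and only if $G_x\to T_x$ is injective for all $x$. This holds whenever $\Sigma\to\Log_S$ is representable.
\end{enumerate}
\end{theorem}

This removes the quasiseparation and saturation hypotheses of \cite[Theorem~3.21]{BCW}. It also exhibits a condition on stabilizers that must be added to that theorem, and to \cite[Theorem~1.1]{BCW}, if $\Sigma\to\Log_S$ is not assumed representable (Example~\ref{ex:gerbe}).

\subsection{Milnor fibres and moduli of sheaves}
Now let $S$ be locally noetherian. We work with \emph{polyhedral families} $\Sigma\to S$ (Definition~\ref{def:family}). These comprise all finitely presented Olsson fans covered by Olsson cones, and all finite complexes of integral, weakly convex cones. The latter are replaced by an algebraic model with the same vector bundles.

Suppose for a moment that $\Sigma$ comes from a cone complex over the cone $\sigma_P$ dual to $P=\bar M_{S,s}$. The \emph{Milnor fibre} at a cone $\tau$ is the partially ordered set of cones that contain $\tau$ and surject onto $\sigma_P$. It describes the part of a nearby general fibre that collapses to a point of $\tau$. The general definition is Definition~\ref{def:milnor}.

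Let $\Coh(\Sigma)$ be the stack of finitely presented sheaves on $\Sigma$ that are flat over the base. Let $\Bun_G(\Sigma)$ be the stack of $G$-torsors, and put $\Vect_n=\Bun_{\GL_n}$ and $\Vect=\coprod\Vect_n$.

\begin{theorem}\label{thm:coh}
For a polyhedral family $\Sigma\to S$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Every Milnor fibre is connected, and its fundamental group has no nontrivial finite quotient.
\item The stack $\uHom_S(\Sigma,\cY)$ is algebraic for every algebraic stack $\cY$ that is quasiseparated and locally of finite presentation over $S$, with affine stabilizers.
\item The stack $\Coh(\Sigma)$ is algebraic.
\end{enumerate}
\end{theorem}

The subdivisions considered in \cite[Corollary~1.5]{BCW} have contractible Milnor fibres (Example~\ref{ex:convex}), so that corollary is a special case of (a)$\Rightarrow$(b).

Vector bundles require less. Call a point of $\Sigma$ a \emph{vertex} or an \emph{edge} if it has codimension $0$ or $1$ in its fibre. Consider three conditions.
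\begin{itemize}
\item[(C)] All Milnor fibres are nonempty, and those at vertices and edges are connected.
\item[(P)] The fundamental groups of the Milnor fibres at vertices have no nontrivial finite quotients.
\item[(M)] These groups act trivially on all formal vector bundles over complete discrete valuation rings (Definition~\ref{def:M}).
\end{itemize}

\begin{theorem}\label{thm:vect}
Let $\Sigma\to S$ be a polyhedral family.
\begin{enumerate}
\item If {\rm(C)} and {\rm(P)} hold, then $\Bun_G(\Sigma)$ is algebraic for every flat, affine group scheme $G$ of finite presentation over $S$.
\item Suppose that $\Sigma$ has the resolution property \'etale locally on $S$. Then $\Vect(\Sigma)$ is algebraic if and only if {\rm(C)} and {\rm(M)} hold. In that case the Milnor fibre at a vertex $x$ has vanishing $H^1$ with coefficients in the residue field of $x$.
\item Suppose in addition that $S$ is a Dedekind scheme with generically trivial logarithmic structure. Then $\Vect(\Sigma)$ is algebraic if and only if {\rm(C)} and {\rm(P)} hold.
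\end{enumerate}
\end{theorem}

One would like (C) and (P) to be necessary in general. They are not: in Section~\ref{sec:limits} we show that the resolution property cannot be dropped, and that (P) cannot replace (M) over a surface. We do not know a combinatorial reformulation of (M) over such bases. For curves neither difficulty appears.

\begin{corollary}\label{cor:curves}
Let $\Gamma$ be the Olsson fan of a family of logarithmic curves over $S$. Each of $\Vect_1(\Gamma)$, $\Vect(\Gamma)$ and $\Coh(\Gamma)$ is algebraic if and only if the first Betti number of the dual graph is locally constant on $S$.
\end{corollary}

\begin{corollary}\label{cor:undecidable}
No algorithm decides, from the cone complex of a semistable Olsson fan $\Sigma$ over $\Aff^1_{\mathbf C}$, whether $\Vect(\Sigma)$ is algebraic. For each $r\geq4$ there is such a fan for which $\Vect_n(\Sigma)$ is algebraic exactly when $n\leq r$.
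\end{corollary}

\subsection{History}
Charts by Artin cones for stacks representable and \'etale over $\Log$ go back to Abramovich and Wise \cite[\S2]{AW}, building on Olsson \cite{Ols}. The finitely presented case of Theorem~\ref{thm:hensel} follows the method of Alper, Hall and Rydh \cite{AHR}, as does \cite{BCW}. The new step is Lemma~\ref{lem:fp}, which adapts Weil's observation that a connected algebraic group is the product of any two dense open subsets. For sheaves of sets, a related approximation result is \cite[Proposition~5.2]{HRMV}.

Moduli of toric vector bundles over a field were constructed by Payne \cite{Pay}; see \cite{HK} for principal bundles and \cite{KMT} for a classification over a discrete valuation ring. Failure of effectivity on nonseparated spaces was studied in \cite{LS,HRHilb}.

For cone complexes, our Milnor fibres are the comma categories of \cite[\S6.1]{BCW}, and the idea of taking a limit over the exact cones comes from there. Proposition~6.7 of that paper deduces algebraicity from connectedness of these categories. A limit of stacks also sees their fundamental groups, and connectedness alone does not suffice (Remark~\ref{rem:cofinal}). This does not affect \cite[Corollary~1.5]{BCW}.

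\subsection{Conventions}
Algebraic stacks are as in \cite{Stacks}, with no separation assumption, and \'etale morphisms need not be representable. We write $D(\Lambda)$ for the diagonalizable group with characters $\Lambda$, and put $X_P=\Spec\ZZ[P]$ and $\cA_P=[X_P/D(P\gp)]$. Logarithmically \'etale means \'etale over Olsson's stack $\Log_S$. Connected implies nonempty. Topological terms applied to a category refer to its nerve.

We use Tannaka duality in the following form \cite[Theorem~1.1]{HR}. If $\cY$ is noetherian with affine stabilizers and $\mathcal X$ is locally excellent, then morphisms $\mathcal X\to\cY$ are equivalent to right exact tensor functors between the categories of coherent sheaves.

\section{\'Etale stacks over Olsson cones}

\subsection{Cells}

\begin{definition}
Let $(R,\fm,k)$ be a strictly henselian local ring. A \emph{cell} over $R$ is a stack $\sigma=[\Spec C/D(\Lambda)]$, where $\Lambda$ is a finitely generated abelian group and $C$ is a finitely presented $\Lambda$-graded $R$-algebra such that $C_0=R$ and $\fm\oplus\bigoplus_{\lambda\neq0}C_\lambda$ is an ideal. This ideal defines the \emph{centre} $Z=\mathrm BD(\Lambda)_k$.
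\end{definition}

Every proper graded ideal lies in the ideal of $Z$. Hence $\sigma$ is the only open substack containing $Z$. An exact precone over $R$ is a cell, with
\begin{equation}\label{eq:cone}
C=R\otimes_{\ZZ[P]}\ZZ[Q],\qquad \Lambda=Q\gp/P\gp ,
\end{equation}
where $P$ is the characteristic monoid at the closed point \cite[Proposition~3.8]{BCW}. Exactness gives $C_0=R$.

\begin{remark}\label{rem:regrade}
Let $\Lambda\to\Lambda_1$ have finite kernel $\Lambda'$. Then $R'=\bigoplus_{\lambda\in\Lambda'}C_\lambda$ is finite over $R$, and its homogeneous elements of nonzero degree have a power in $\fm$. So $R'$ is strictly henselian and local with residue field $k$, and $[\Spec C/D(\Lambda_1)]$ is a cell over $R'$.
\end{remark}

\subsection{Finitely presented neighbourhoods}

\begin{lemma}\label{lem:fp}
Let $R$ be a local ring with residue field $k$, let $Y$ be an algebraic stack of finite presentation over $R$, and let $E\to Y$ be \'etale. Every point of $E_k$ lies in the image of an \'etale morphism $E'\to E$ such that $E'$ is of finite presentation over $R$ and $E'_k\to E_k$ is representable.
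\end{lemma}

\begin{proof}
Choose a smooth morphism $W\to E$ through the point, with $W$ affine. Put $H=W\times_EW$ and $B=W\times_YW$. These are smooth groupoids on $W$, the morphism $H\to B$ is \'etale, and $B$ is of finite presentation over $R$.

Let $H_w$ be the fibre of the source map over a geometric point $w$. It is \'etale over the noetherian space $B_w$. Its diagonal over $B_w$ is an open immersion of locally noetherian spaces, so $H_w$ is quasiseparated. Since $H_w$ is also smooth, the connected component $H_w^\circ$ of the identity is open and irreducible. Translation by an arrow $g\in H_w^\circ$ from $w$ to $w'$ identifies $H^\circ_{w'}$ with $H^\circ_w$. Thus $H^\circ=\bigcup H_w^\circ$ is a subgroupoid.

We claim that $H^\circ$ is open and quasicompact. \'Etale locally on $W$, the identity section lifts to an affine scheme \'etale over $H$. In that scheme the union of the components of the fibres that meet the section is open \cite[15.6.5]{EGA}. Taking images, we obtain a quasicompact open $N\subset H$ that contains the identity section and lies in $H^\circ$. For $g$ as above, $N_{w'}g$ and $N_w$ are nonempty open subsets of $H_w^\circ$, so they meet. Hence $H^\circ=N^{-1}N$ is the image of a quasicompact space under a smooth morphism. This proves the claim.

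If $R$ is noetherian, $H^\circ$ is quasiseparated and $E'=[W/H^\circ]$ works. In general we replace $H^\circ$ by a finitely presented groupoid. Choose an \'etale surjection $U\to H^\circ$ with $U$ affine, and consider the open subspace $\Omega=U\times_{H^\circ}U$ of $U\times_BU$. Choose affine \'etale covers
\[
U_0\to W,\qquad U_1\to U,\qquad U_2\to U\times_WU
\]
on which the identity, inversion and composition of $H^\circ$ lift to morphisms $e,i,m$ with target $U$. Each groupoid axiom says that a morphism from some quasicompact space to $U\times_BU$ lands in $\Omega$. So does the statement that $e$ descends to $W$. Let $\rho_0\subset\Omega$ be a quasicompact open subspace containing these finitely many images, the diagonal, and the noetherian space $\Omega_k$.

Define $\rho_{n+1}\subset\Omega$ as the union of $\rho_n$, its transpose, $\rho_n\circ\rho_n$, and the following pairs:
\begin{itemize}
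\item $(i(a),i(a'))$, for $a,a'\in U_1$ with $\rho_n$-related images in $U$;
\item $(m(a),m(a'))$, for $a,a'\in U_2$ whose images in $U\times_WU$ are $\rho_n$-related in each coordinate.
\end{itemize}
Since composition in $B$ is smooth, these are images of quasicompact spaces under smooth morphisms. So $\rho_{n+1}$ is open and quasicompact. The construction commutes with base change and uses only the finitely presented data $W,B,U,U_1,U_2,i,m,\rho_0$. These descend to a noetherian subring of $R$, over which the sequence $\rho_n$ is eventually constant. Therefore $\rho=\bigcup\rho_n$ is a quasicompact open equivalence relation.

By construction $e,i,m$ make $H'=U/\rho$ a groupoid on $W$. It is of finite presentation, and $H'\to H^\circ$ is \'etale and an isomorphism over $k$. Take $E'=[W/H']$. It is \'etale over $E$ because $H'\to H$ is \'etale, and $E'_k\to E_k$ is representable because $H'_k\to H_k$ is a monomorphism.
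\end{proof}

\subsection{Extension of sections}

\begin{theorem}\label{thm:cell}
Let $\sigma$ be a cell with centre $Z$ and let $E\to\sigma$ be \'etale. Then $E(\sigma)\to E(Z)$ is an equivalence.
\end{theorem}

\begin{proof}
Let $\Lambda'\subset\Lambda$ consist of the torsion elements of order invertible in $k$. Then $[\Spec C/D(\Lambda/\Lambda')]$ is a torsor over $\sigma$ under a finite constant group. By Remark~\ref{rem:regrade} it is a cell, and its centre is the preimage of $Z$. By Galois descent we may assume $\Lambda'=0$, so that $D(\Lambda)_k$ is connected.

Two isomorphisms between sections of $E$ agree on an open substack, so restriction is faithful. Fullness is essential surjectivity for the \'etale sheaf of isomorphisms between two sections. It remains to extend a given $a\in E(Z)$.

Apply Lemma~\ref{lem:fp} at the image of $a$. The stack $E'\times_EZ$ is nonempty, representable and \'etale over $Z$. It corresponds to an \'etale $k$-scheme with an action of the connected group $D(\Lambda)_k$, so it has a section. Thus $a$ lifts to $E'$, and we may assume that $E$ is of finite presentation. It then has affine stabilizers. By approximation we may assume that $R$ is a strict henselization of a finitely generated $\ZZ$-algebra, and so is excellent.

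Since $E$ is \'etale, $a$ extends uniquely to all infinitesimal neighbourhoods of $Z$. The stack $\sigma_{\hat R}$ has affine diagonal and good moduli space $\Spec\hat R$, and $Z$ has the resolution property. By \cite[Theorem~1.6]{AHR}, coherent sheaves on $\sigma_{\hat R}$ are equivalent to compatible systems on these neighbourhoods. Tannaka duality, for the targets $E$ and $\sigma$, gives a section of $E$ over $\sigma_{\hat R}$ extending $a$. The functor sending an $R$-algebra $B$ to the set of isomorphism classes in $E(\sigma_B)$ commutes with filtered colimits. Artin approximation \cite[Tag~07QY]{Stacks} therefore gives a section over $\sigma$ with the same restriction to $\sigma_k$.
\end{proof}

\begin{remark}\label{rem:exact}
The statement of \cite[Proposition~3.17]{BCW} allows any local homomorphism $P\to Q$, but exactness is needed. Let $R$ be the strict henselization of $\mathbf C[u,v]$ at the origin, and let $\sigma=\Spec R[z]/(v-uz)$ be a chart of the blowup. The complement of the point $(u,z)=(0,1)$ is open and contains the closed stratum $(0,0)$, but it has no section over $\sigma$.
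\end{remark}

\subsection{Charts}

\begin{proof}[Proof of Theorem~\ref{thm:charts}]
Morphisms from a finitely presented $S$-stack to $\Sigma$ spread out from the strict henselization to an \'etale neighbourhood. So we assume that $S=\Spec R$ is strictly henselian, with residue field $k$. Put $V=S\times_{X_P}X_Q$ and $\tau=[V/T_x]$. The morphism $\tau\to\Log_S$ is representable and \'etale \cite[Corollary~5.25]{Ols}.

The point $x$ lifts to a point of $E=\Sigma\times_{\Log_S}\tau$ over the centre of $\tau$. Since $E\to\tau$ is \'etale and $k$ is separably closed, we may take it to be a $k$-point. Its automorphism group in $E$ is \'etale over $T_x$, hence quasiseparated, hence a scheme. This group is open in the automorphism group in $\Sigma$, so its identity component is $G_x$.

Thus $G_x\to T_x^\circ$ is an isogeny with finite \'etale kernel $\mu$. Commutators in $G_x$ lie in $\mu$, so they are trivial by connectedness. Over $\bar k$, the reduced subgroup of $G_x$ is isogenous to a torus, hence is a torus, and it contains $\mu$. So $G_x$ is a commutative extension of diagonalizable groups, and is diagonalizable over the separably closed field $k$.

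Write $G_x=D(\Lambda)$. The map $Q\gp/P\gp\to\Lambda$ has finite kernel and cokernel, of orders invertible in $k$. Hence $\sigma=[V/D(\Lambda)]$ is \'etale over $\tau$, and it is a cell by Remark~\ref{rem:regrade}. The morphism $\mathrm BG_x\to E$ is a section of $E\times_\tau\sigma$ over the centre of $\sigma$. By Theorem~\ref{thm:cell} it extends to $\sigma$. The resulting morphism $\sigma\to\Sigma$ is a morphism of \'etale $\Log_S$-stacks, so it is strict and \'etale. This proves (1).

For an Olsson fan, $T_x$ is a torus. If $G_x\to T_x$ is injective it is an isomorphism, and then $\sigma=\tau$ is an Olsson cone. Conversely, a strict \'etale morphism from an Olsson cone to $\Sigma$ is representable, since the cone is representable over $\Log_S$. It identifies the stabilizer $T_x$ of a lift of $x$ with an open connected subgroup of $\Aut(x)$, which must be $G_x$.
\end{proof}

\begin{example}\label{ex:gerbe}
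Let $\Gm$ act on $\Aff^1_{\mathbf C}$ with weight $2$. The quotient is a $\mu_2$-gerbe over $\cA_\NN$, hence an Olsson fan over $\mathbf C$, and it has affine diagonal. At the origin $G_x\to T_x$ is the squaring map, so this fan is not covered by Olsson cones.
\end{example}

\section{Tropical Milnor fibres}

From now on $S$ is locally noetherian.

\subsection{Polyhedral families}

\begin{definition}\label{def:family}
A \emph{polyhedral family} over $S$ is one of the following.
\begin{enumerate}[label=(\Alph*)]
\item An Olsson fan of finite presentation with a strict \'etale cover by Olsson cones.
\item A stack that, \'etale locally on $S$, is the base change along a strict morphism $S\to\cA_P$ of a finite complex of weakly convex cones, each integral over $P$. The cones are glued along faces and indexed by a partially ordered set.
\end{enumerate}
\end{definition}

A weakly convex cone is given by a lattice $Q^{\rm a}=Q\gp\oplus X$ and a sharp, fine, saturated monoid $Q$. It is the product of $\cA_Q$ and the tropical torus with characters $X$. We replace it by the algebraic stack $[X_Q/D(Q^{\rm a})]=\cA_Q\times\mathrm BD(X)$. Face inclusions become open immersions, so these models glue. Vector bundles on either object are $X$-graded vector bundles on $\cA_Q$, also after base change \cite[Corollary~5.4, Proposition~5.22]{BCW}. So $\Vect(\Sigma)$ is unchanged. In case (B), $\Sigma$ always denotes the algebraic model, which is the original stack when the cones are strictly convex.

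In both cases $\Sigma\to S$ is flat and of finite presentation, with affine stabilizers. Its fibres are Cohen--Macaulay, because $X_Q\to X_P$ is flat for $P\to Q$ local and integral, and normal toric varieties are Cohen--Macaulay. A point $x$ over $t\in S$ has codimension
\[
d(x)=\operatorname{rank}\bigl(\bar M\gp_{\Sigma,x}/\bar M\gp_{S,t}\bigr)
\]
in its fibre, and the loci $\Sigma^{\leq n}=\{d\leq n\}$ are open. Each geometric fibre has finitely many points.

Fix a geometric point $s$ of $S$ and put $R=\OO^{\rm sh}_{S,s}$. We define a finite category $I$ of cells $\sigma_i$, with representable \'etale morphisms $u_i\colon\sigma_i\to\Sigma_R$.

In case (A), Theorem~\ref{thm:charts} gives an Olsson cone centred at each point of $\Sigma_s$. Let $I$ consist of these cones and the $\Sigma$-morphisms between them. By Theorem~\ref{thm:cell}, a morphism $\sigma_i\to\sigma_j$ is the same as a lift to $\sigma_j$ of the centre of $\sigma_i$. There are finitely many lifts because $\Sigma$ is quasiseparated.

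In case (B), let $I$ be the set of cones that meet $\Sigma_s$. These are local and integral over $\bar M_{S,s}$, hence exact. They are cells as in \eqref{eq:cone}, with $Q^{\rm a}/P\gp$ as grading group.

\begin{definition}\label{def:milnor}
Let $x$ be a geometric point of $\Sigma_R$. The \emph{Milnor fibre} $L_x$ is the category of pairs consisting of an object $i\in I$ and a lift of $x$ to $\sigma_i$. The Milnor fibres of $\Sigma$ are all the $L_x$, as $s$ and $x$ vary.
\end{definition}

Each $L_x$ is a finite category, so its fundamental groups are finitely presented. If $x$ lies over $s$, then $L_x$ has an initial object, namely the cell centred at $x$.

\begin{example}\label{ex:convex}
Suppose that $\Sigma$ subdivides an integral cone $\sigma$, with $\pi\colon\sigma\to\sigma_P$ surjective and $P=\bar M_{S,s}$, and that all cones of $\Sigma$ are integral. Then every cone maps onto a face of $\sigma_P$. Fix a cone $\tau$ and an interior point $b$ of $\sigma_P$. For $\rho\supset\tau$, the cone $\rho+\RR\tau$ meets $\pi^{-1}(b)$ exactly when $\pi(\rho)=\sigma_P$. So the Milnor fibre at $\tau$ is the face poset of a polyhedral subdivision of the nonempty convex set $(\sigma+\RR\tau)\cap\pi^{-1}(b)$. It is therefore contractible; compare \cite[Proposition~6.10]{BCW}.
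\end{example}

\subsection{The colimit of the cells}
The diagram $(\sigma_i)$ spreads out to an affine \'etale neighbourhood $S'$ of $s$, in such a way that each $\sigma_i\to S'$ is a flat good moduli space morphism. This defines $L_x$ for all geometric points of $\Sigma_{S'}$. Since the $u_i$ are of finite presentation, $x\mapsto L_x$ is a constructible sheaf of finite categories. Suppose that a condition on $L_x$ and $d(x)$ holds at all points of $\Sigma_R$. By Chevalley's theorem it holds throughout $\Sigma_{S'}$ after shrinking $S'$. Algebraicity of a stack is \'etale local on $S$, so we may work over $S'$, which we usually omit from the notation.

Let $\Sigma'$ be the colimit of the $\sigma_i$ in stacks. It is the quotient of $\coprod\sigma_i$ by the groupoid, in \'etale sheaves on $\Sigma$, generated by the arrows of $I$ subject to their composition law. Thus $\Sigma'$ is algebraic, though possibly not quasiseparated. The morphism
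\[
f\colon\Sigma'\to\Sigma
\]
is \'etale, its formation commutes with base change, and its fibre over $x$ is the fundamental groupoid of $L_x$. In particular $f$ is an isomorphism over every infinitesimal neighbourhood of $\Sigma_s$.

Over an open substack where all $L_x$ are connected, $f$ is a gerbe whose inertia has stalks $\pi_1(L_x)$. There, pullback along $f$ is fully faithful on objects of any stack, and an object descends exactly when this inertia acts trivially on it.

\begin{lemma}\label{lem:formal}
Let $\fM$ be $\Coh$, or $\uHom_S(-,\cY)$ with $\cY$ as in Theorem~\ref{thm:coh}.
\begin{enumerate}
\item The stack $\fM(\Sigma')$ is algebraic and locally of finite presentation over $S'$.
\item Let $R\to A$ be a local homomorphism to a complete noetherian local ring. Then $\fM(\Sigma')(A)=\varprojlim\fM(\Sigma)(A/\fm_A^n)$.
\item If $\fM(\Sigma)$ is algebraic, then $f^*\colon\fM(\Sigma)(A)\to\fM(\Sigma')(A)$ is an equivalence for all such $A$.
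\end{enumerate}
\end{lemma}

\begin{proof}
We use a theorem of Alper, Hall and Rydh: if $\sigma\to S'$ is a flat good moduli space morphism of finite presentation with affine diagonal, then $\fM(\sigma)$ is algebraic and locally of finite presentation.\footnote{See \cite[\S10]{AHR}; these are Theorems~14.6 and~14.9 in the earlier arXiv numbering.} Now $\fM(\Sigma')=\varprojlim_I\fM(\sigma_i)$ is a finite limit, which gives (1). Every algebraic stack $\mathcal M$ satisfies $\mathcal M(A)=\varprojlim\mathcal M(A/\fm_A^n)$ \cite[Tag~07X8]{Stacks}. Since $f$ is an isomorphism over $A/\fm_A^n$, this gives (2) and (3).
\end{proof}

Thus vector bundles on $\Sigma'_A$ are the same as formal vector bundles on $\Sigma_A$.

\begin{definition}\label{def:M}
Condition (M) is the following. Let $s$ be any geometric point of $S$, and let $R\to A$ be any local homomorphism to a complete discrete valuation ring with fraction field $K$. For every vector bundle $\cE$ on $\Sigma'_A$, the inertia of $f$ acts trivially on the restriction of $\cE$ to $f^{-1}(\Sigma_K^{\leq0})$.
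\end{definition}

If $t\neq s$ is a point of $\Spec R$, there is such a ring $A$ whose generic point maps to $t$. We call it a \emph{trait through $t$}.

\subsection{Two lemmas on groups}
The first is a version of Malcev's argument for residual finiteness.

\begin{lemma}\label{lem:malcev}
Let $\Pi$ be a finitely presented group with no nontrivial finite quotient, and let $B$ be a ring. Every action of $\Pi$ on a finitely presented $B$-module is trivial. So is every homomorphism $\Pi\to H(B)$, for $H$ a group algebraic space of finite presentation over $B$.
\end{lemma}

\begin{proof}
By approximation we may assume that $B$ is finitely generated over $\ZZ$. For each maximal ideal $\fm$ and each $n$, the ring $B/\fm^n$ is finite. So the action or homomorphism is trivial modulo $\fm^n$. For modules we conclude by Krull's intersection theorem. For $H$, the locus where an element of $\Pi$ equals the identity is a monomorphism of finite type to $\Spec B$, through which every $\Spec B/\fm^n$ factors. It is therefore an open immersion over a neighbourhood of each closed point, and surjective, hence an isomorphism.
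\end{proof}

\begin{lemma}\label{lem:rigid}
Let $(B,\fm,\kappa)$ be a local ring and $\Pi$ a finitely generated group with $\Hom(\Pi,\kappa)=0$. A homomorphism $\Pi\to\GL_n(B)$ that is trivial modulo $\fm$ is trivial.
\end{lemma}

\begin{proof}
The entries of the matrices $\gamma-1$ generate a finitely generated ideal $J\subset\fm$. The map $\gamma\mapsto\gamma-1$ is a homomorphism to the $\kappa$-vector space of matrices over $J/\fm J$, so it vanishes. Thus $J=\fm J$, and $J=0$ by Nakayama's lemma.
\end{proof}

\section{Moduli of sheaves on Olsson fans}

\subsection{Coherent sheaves and mapping stacks}

\begin{proof}[Proof of Theorem~\ref{thm:coh}]
Assume (a), and shrink $S'$ so that it holds for all $L_x$. Then $f$ is a gerbe. Let $T$ be an $S'$-scheme. By Lemma~\ref{lem:malcev}, applied to the strict henselizations of a smooth chart of $\Sigma'_T$, the inertia of $f$ acts trivially on every object of $\fM(\Sigma')(T)$. Hence $\fM(\Sigma)=\fM(\Sigma')$, which is algebraic. This proves (b) and (c).

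Suppose now that (a) fails at a point $x$ of $\Sigma_R$. It lies over some $t\neq s$. We first detect the failure on a finitely presented stack. If $L_x$ is connected, let $F$ be a nontrivial finite quotient of $\pi_1(L_x)$; otherwise let $F$ be trivial. In the groupoid presenting $\Sigma'$, divide by the normal subsheaf of the inertia generated by the values of all words that vanish identically on $F$. This gives a factorization of $f$,
\[
\Sigma'\xrightarrow{\ q\ }\Sigma_F\xrightarrow{\ g\ }\Sigma ,
\]
with $q$ a gerbe and $g$ \'etale. The fibres of $g$ are the fundamental groupoids of the Milnor fibres modulo these verbal subgroups.

A finitely generated group satisfying all the laws of a finite group is finite \cite[Theorem~15.71]{Neu}. So the quotient groupoid is finite and locally constant on every stratum where the Milnor fibres are locally constant. It is therefore constructible, and $\Sigma_F$ is of finite presentation over $S'$, with affine stabilizers. By the choice of $F$, the fibre of $g$ over $x$ is not a point.

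Assume (b) and put $A=\hat R$. Apply Lemma~\ref{lem:formal}(3) to the targets $\Sigma_F$ and $\Sigma_{S'}$, regarded as stacks over $S$. The first gives $h\colon\Sigma_A\to\Sigma_F$ with $hf\simeq q$. The second shows that the isomorphism $ghf\simeq f$ descends to an isomorphism of $gh$ with the projection. Thus, over a lift of $x$ to $\Sigma_A$, the functor induced by $q$ on fibres factors through a point. It is also full and essentially surjective, so the fibre of $g$ is a point. This is a contradiction.

Assume (c) and let $A$ be a trait through $t$, with fraction field $K$. By Lemma~\ref{lem:formal}(3), $f^*$ is an equivalence on groupoids of $A$-flat coherent sheaves. Since $q^*$ is fully faithful, so is $g^*$, and $g^*$ is essentially surjective as well. Considering triangular automorphisms of direct sums shows that $g^*$ is bijective on all homomorphisms. Both $\Sigma_A$ and $(\Sigma_F)_A$ are noetherian. So coherent sheaves on their generic fibres extend to $A$-flat coherent sheaves, and homomorphisms between them are obtained by tensoring with $K$. Hence $g_K^*$ is an equivalence of tensor categories of coherent sheaves. By Tannaka duality $g_K$ is an isomorphism, again a contradiction.
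\end{proof}

\subsection{Vector bundles}

\begin{proposition}\label{prop:hartogs}
Suppose that {\rm(C)} holds for all the categories $L_x$ over $S'$, and let $G$ be flat, affine and of finite presentation. Then $f^*\colon\Bun_G(\Sigma)\to\Bun_G(\Sigma')$ is fully faithful. Its essential image consists of the torsors on which the inertia of $f$ acts trivially over $\Sigma^{\leq0}$.
\end{proposition}

\begin{proof}
Let $T$ be an $S'$-scheme and $W$ a scheme smooth over $\Sigma_T$ or over $\Sigma'_T$. Then $W\to T$ is flat with Cohen--Macaulay fibres, and the complement of $W^{\leq n}$ has codimension greater than $n$ in each fibre. By \cite[19.9.8]{EGA}, restriction of functions is injective from $W$ to $W^{\leq0}$ and bijective from $W$ to $W^{\leq1}$. The same follows for sections of any affine $W$-scheme, and in particular for isomorphisms of $G$-torsors. Over $\Sigma^{\leq1}$ the morphism $f$ is a gerbe, so $f^*$ is fully faithful.

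Let $\mathcal P$ be a torsor on $\Sigma'_T$ on which the inertia acts trivially over $\Sigma^{\leq0}$. By the injectivity above, it acts trivially everywhere. By full faithfulness, we may check that $\mathcal P$ descends after base change to a smooth cover $W$ of $\Sigma_T$. Since $f$ is \'etale and surjective, we may assume it has a section $a$ over $W$. Over $W^{\leq1}$, descent along the gerbe gives $\mathcal P\simeq f^*a^*\mathcal P$. This isomorphism extends over $W$ by the bijectivity above.
\end{proof}

Suppose that $\Sigma_{S'}$ has the resolution property, meaning that every coherent sheaf is a quotient of a vector bundle. Equivalently, it is the quotient of a quasi-affine scheme by some $\GL_n$ \cite{Tot,Gro}. So it has affine diagonal, and $\Sigma_A$ has the resolution property for every ring $A$ over $S'$. The morphisms $u_i$ are then affine. Indeed, the pullback of $u_i$ to an affine scheme is the quotient of an affine scheme by a free action of a diagonalizable group.

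\begin{proposition}\label{prop:cohomology}
Suppose that $\Sigma_{S'}$ has the resolution property. Let $A$ be a trait with fraction field $K$, such that $f_A$ is surjective and $f_A^*$ is an equivalence on vector bundles. Let $x$ be a geometric point of $\Sigma_K$. If $d(x)\leq1$, then $L_x$ is connected. If $d(x)=0$, then also $H^1(L_x;K)=0$.
\end{proposition}

\begin{proof}
As before, $f^*$ is bijective on all homomorphisms of vector bundles. Consider the complex of quasicoherent sheaves on $\Sigma_A$ with terms
\[
\cC^n=\prod_{i_0\to\cdots\to i_n}u_{i_0*}\OO_{\sigma_{i_0}}
\]
and the usual differential. For a vector bundle $\cE$ we have
\[
\Hom(\cE,\cH^0(\cC))=\Hom(f^*\cE,\OO)=\Hom(\cE,\OO).
\]
The resolution property gives $\cH^0(\cC)=\OO$.

Let $c$ be a homomorphism from a vector bundle $\cE$ to the sheaf of $1$-cocycles. It glues the split extensions on the cells to an extension of $f^*\cE$ by $\OO$ on $\Sigma'_A$. This descends to a sequence of vector bundles on $\Sigma_A$, which is exact because $f$ is faithfully flat. The descended sequence splits on every affine chart, so $c$ is locally a coboundary. The images of such maps $c$ generate the cocycles. Hence $\cH^1(\cC)=0$.

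Choose a smooth chart of $\Sigma_K$ through $x$, and let $B$ be its strict henselization at a generic point of the preimage of $x$. This is a Cohen--Macaulay ring of dimension $d(x)$. The pullback of $\sigma_i$ to $B$ is affine and \'etale. It is therefore the disjoint union of one copy of $\Spec B$ for each lift of $x$, and a scheme with empty closed fibre.

If $d(x)=0$, the last scheme is empty, so $\cC_B$ is the cochain complex $C^\bullet(L_x;B)$. Thus $H^0(L_x;B)=B$ and $H^1(L_x;B)=0$. The claims follow, as $B$ is a nonzero $K$-vector space.

If $d(x)=1$, choose a nonzerodivisor $b$ in the maximal ideal and put $B'=B[1/b]$. There is an exact sequence of complexes
\[
0\to\cC_B\to\cC_B[1/b]\to C^\bullet(L_x;B'/B)\to0 .
\]
Its long exact sequence shows that $B'/B\to H^0(L_x;B'/B)$ is bijective. Since $B'/B\neq0$, the category $L_x$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vect}]
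(1) Shrink $S'$ so that (C) and (P) hold throughout. Proposition~\ref{prop:hartogs} and Lemma~\ref{lem:malcev} give $\Bun_G(\Sigma)=\Bun_G(\Sigma')$, which is algebraic.

(2) Suppose that $\Vect(\Sigma)$ is algebraic, and let $A$ be a trait. By Lemma~\ref{lem:formal}(3), $f^*$ is an equivalence on vector bundles over $A$ and over $A[\varepsilon]$. The first statement gives (M). The second shows that $f^*$ is bijective on first order deformations of $\cE\oplus\cF$, for any vector bundles $\cE,\cF$ on $\Sigma_A$. Hence it is bijective on the direct summand $\Ext^1(\cE,\cF)$.

Choose a vector bundle $\cE$ and a map $\phi\colon\cE\to\OO$ whose image is the ideal of the complement of $f(\Sigma'_A)$. Then $f^*\phi$ is surjective. Its kernel is a vector bundle, so has the form $f^*\cF$. The resulting extension is the pullback of an exact sequence $0\to\cF\to\cE_1\to\OO\to0$. By full faithfulness, $\cE_1\to\OO$ is isomorphic to $\phi$. So $\phi$ is surjective, and hence so is $f_A$. Proposition~\ref{prop:cohomology} now gives (C) and the vanishing of $H^1$.

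Conversely, assume (C) and (M). For a trait $A$, the generic fibre of $\Sigma_A^{\leq0}$ is schematically dense, so Proposition~\ref{prop:hartogs} shows that $f_A^*$ is an equivalence on vector bundles. This has two consequences. First, every formal vector bundle on $\Sigma_A$ is effective, at every point $s$. Second, by Proposition~\ref{prop:cohomology}, at each vertex $x$ of $\Sigma_R$ the group $H_1(L_x;\ZZ)$ is finite of order invertible at $x$. This condition is constructible. Shrink $S'$ so that it and (C) hold throughout.

By Proposition~\ref{prop:hartogs}, $\Vect_n(\Sigma)$ is a full substack of the algebraic stack $\Vect_n(\Sigma')$. By Lemma~\ref{lem:rigid}, a bundle $\cE$ on $\Sigma'_T$ belongs to it if and only if $\pi_1(L_x)$ acts trivially on the vector space $\cE(x)$ for every vertex $x$ of $\Sigma_T$. So membership can be tested on geometric points of $T$. It suffices to show that the set $D\subset T$ of points passing this test is open when $T$ is noetherian.

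On a stratum of $\Sigma_T^{\leq0}$ where the Milnor fibres are locally constant, the test asks that finitely many matrices be the identity. So $D$ is constructible, by Chevalley's theorem. Let $t\in T$ specialize to a point of $D$. Realize the specialization by a complete discrete valuation ring $A\to T$ with algebraically closed residue field. The bundles $\cE_{A/\fm^j}$ pass the test, so they descend to a formal vector bundle on $\Sigma_A$. This is the completion of a vector bundle $\cF$. Since $\Vect_n(\Sigma')$ is algebraic, $f^*\cF\simeq\cE_A$. Hence $t\in D$, and $D$ is open.

(3) By (1) and (2), it remains to deduce (P) from (C) and (M). Let $x$ be a vertex over the generic point $t$ of $\Spec R$. The logarithmic structure of $S$ is trivial at $t$, so each $\sigma_{i,t}$ is a single cone with a unique vertex. Every arrow of $I$ induces an isomorphism on these vertices, and hence a bijection on lifts of $x$. Thus $L_x\to I$ is a finite covering, and $\pi_1(L_x)$ has finite index in the fundamental group of a component of $I$.

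If $\pi_1(L_x)$ had a proper subgroup of finite index, the permutation representation on its cosets in the larger group would be nontrivial on $\pi_1(L_x)$. Extend it by the trivial representation on the other components of $I$. For a trait $A$ through $t$, this local system glues trivial bundles on the cells to a vector bundle on $\Sigma'_A$ that violates (M).
\end{proof}

\subsection{Curves and simplicial complexes}

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
The category $I$ is the incidence category of the dual graph $\Gamma_s$, and generization to $t$ contracts edges. The Milnor fibre at an edge or leg of $\Gamma_t$ is a point. At a vertex $x$, it is the connected subgraph contracted to $x$, with some half-edges attached. The Betti number is locally constant exactly when all these subgraphs are trees. In that case Theorem~\ref{thm:coh} applies.

Otherwise some $H_1(L_x;\ZZ)$ is a nonzero direct summand of the free abelian group $H_1(I;\ZZ)$. Let $A$ be a trait through $t$, and choose a character $H_1(I;\ZZ)\to A^*$ that is nontrivial on this summand. It defines a line bundle on $\Gamma'_A$ that does not descend. By Lemma~\ref{lem:formal}(3), none of the three stacks is algebraic.
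\end{proof}

Let $k$ be algebraically closed and let $\Delta$ be a nonempty simplicial complex on $N$ vertices. Let
\[
\Sigma_\Delta\subset\Aff^1_k\times_{\cA_\NN}\cA_{\NN^N}
\]
be the union of the open substacks given by the faces of $\Delta$, where $\NN\to\NN^N$ is the diagonal. This is a semistable Olsson fan over $\Aff^1$. It is open in $[\Aff^N/\Gm^{N-1}]$, so it has the resolution property. Its generic fibre is one vertex, whose Milnor fibre at the origin is the face poset of $\Delta$. Every other Milnor fibre has an initial object.

\begin{proposition}\label{prop:rank}
For $n\geq1$, the stack $\Vect_n(\Sigma_\Delta)$ is algebraic if and only if $\Delta$ is connected and the $k$-scheme $\Hom(\pi_1\Delta,\GL_n)$ is a reduced point.
\end{proposition}

\begin{proof}
Sufficiency follows from Proposition~\ref{prop:hartogs}. For necessity we use Lemma~\ref{lem:formal}(3), with $z$ the coordinate on $\Aff^1$. If $\Delta$ is disconnected, take $A=k[[z]]$. An automorphism of the trivial bundle on $\Sigma'_A$ given by different scalars on different components does not descend. If the representation scheme is not a reduced point, there is a nontrivial representation over a finite local $k$-algebra $B$. For $A=B[[z]]$, it defines a bundle on $\Sigma'_A$ that does not descend.
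\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:undecidable}]
From a finite presentation of a group $\Pi$ one constructs a finite connected simplicial complex $\Delta$ with fundamental group $\Pi$. By Theorem~\ref{thm:vect}(3), $\Vect(\Sigma_\Delta)$ is algebraic exactly when $\Pi$ has no nontrivial finite quotient. Bridson and Wilton proved that no algorithm decides this \cite[Theorem~A]{BW}.

For the second claim, let $\Pi$ be the alternating group on $r+2$ letters. Its smallest nontrivial complex representation has dimension $r+1$. Apply Lemma~\ref{lem:rigid} and Proposition~\ref{prop:rank}.
\end{proof}

\begin{remark}\label{rem:cofinal}
If $\Delta$ is the boundary of a triangle, the exact cones of $\Sigma_\Delta$ are cofinal among all cones, but $\Vect_1(\Sigma_\Delta)$ is not algebraic. This is the phenomenon of \cite[\S6.2.3]{BCW}, and it shows that the hypothesis of \cite[Proposition~6.7]{BCW} must be strengthened. Simple connectedness, on the other hand, is more than is needed. Higman's group is infinite and has no nontrivial finite quotient \cite{Hig}, so Theorem~\ref{thm:coh} applies when it is $\pi_1\Delta$.
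\end{remark}

\subsection{The limits of the criteria}\label{sec:limits}
We work over $\mathbf C$.

\subsubsection{Vector bundles can be algebraic when coherent sheaves are not}
Let $\Sigma\to\Aff^1$ be the fan over the boundary of the polyhedron $[0,1]\times\RR_{\geq0}^2$. Its generic fibre is the cone $\RR^2_{\geq0}$. The Milnor fibres at the vertex and at the two rays are contractible. The Milnor fibre at the two-dimensional cone is two points. So $\Vect(\Sigma)$ is algebraic by Theorem~\ref{thm:vect}, although the exact cones are not cofinal, while $\Coh(\Sigma)$ is not algebraic by Theorem~\ref{thm:coh}.

\subsubsection{The resolution property cannot be dropped}
Let $\sigma$ be the three-dimensional cone with primitive rays
\[
a=(1,0,0),\quad b=(0,1,0),\quad c=(-4,1,1),\quad d=(0,0,1),
\]
so that $4a+c=b+d$. Let $U$ be the Artin fan obtained from $\cA_\sigma$ by identifying all four rays; it is a pushout of \'etale sheaves on $\Log$.

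A vector bundle on $U\times T$ pulls back, locally on $T$, to a sum $\bigoplus\OO(\lambda_j)$ on $\cA_\sigma\times T$ \cite[Theorem~1.4]{BCW}. The multiset of values $\lambda_j(\rho)$ is the same for all four rays $\rho$. If $m$ is their largest absolute value, the relation gives $4m\leq3m$. So all $\lambda_j$ vanish. The descent datum is determined on the dense open point, so every vector bundle on $U\times T$ comes from $T$, uniquely.

Now glue $U\times\Aff^1$ and $U\times\Gm$ along the open substack $\Gm$ given by the vertex of $U$. The resulting fan $\Sigma$ over $\Aff^1$ has $\Vect_n(\Sigma)=\mathrm B\GL_n\times\Aff^1$, which is algebraic. Yet the nonzero cones of the second copy of $U$ have empty Milnor fibres.

\subsubsection{Condition {\rm(P)} is not necessary over a surface}
Let $\Delta$ triangulate the real projective plane, let $c\Delta$ be the cone on it, and let $e=[v,w]$ be a segment. Put
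\[
\Sigma=(\Sigma_e\times\Sigma_\Delta)\cup(\Sigma_{w}\times\Sigma_{c\Delta})\subset\Sigma_e\times\Sigma_{c\Delta}.
\]
This is a fan over $\Aff^2$ with the resolution property. The cells at the origin are defined over all of $\Aff^2$. Cones of $\Sigma$ are pairs $(\alpha,\beta)$ of possibly empty faces, and the cells are the pairs in which both are nonempty.

At $(v,\varnothing)$ and at $(e,\varnothing)$, the Milnor fibre retracts to $\Delta$. At $(w,\varnothing)$ it retracts to $c\Delta$. At $(\varnothing,\beta)$ with $\beta$ nonempty, it retracts to a segment or a point. At $(\varnothing,\varnothing)$ it is the contractible complex $(e\times\Delta)\cup(w\times c\Delta)$. The remaining ones have initial objects. So (C) holds, and (P) fails at the vertex $(v,\varnothing)$.

Nevertheless $\Vect(\Sigma)=\Vect(\Sigma')$ is algebraic. By Proposition~\ref{prop:hartogs} and Lemma~\ref{lem:rigid}, it suffices to show that $\pi_1\Delta=\ZZ/2$ acts trivially on every bundle $\cE$ on $\Sigma'_t$, when $t$ is a geometric point whose fibre $\Sigma_t$ is the edge $e$. Each cell $(e,\beta)$ has fibre $\Sigma_t$ over $t$. Together they give a morphism $\mathrm B(\ZZ/2)\times\Sigma_t\to\Sigma'_t$. Pulling back $\cE$, we obtain a bundle with an involution on the connected stack $\Sigma_t$. The involution is trivial at $w$, where the Milnor fibre is contractible. Its $(-1)$-eigenbundle has constant rank, so it vanishes, and the involution is trivial at $v$ too.

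The projective plane thus occurs as a Milnor fibre at a vertex both for this fan and for $\Sigma_\Delta$, whose stack of vector bundles is not algebraic. In both fans all other Milnor fibres are contractible or again projective planes. So no condition imposed separately on the homotopy type of each Milnor fibre at a vertex can take the place of (M).

\begin{thebibliography}{KMT22}

\bibitem[AW18]{AW} D.~Abramovich and J.~Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. 154 (2018).

\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162, version of March 2025.

\bibitem[BCW26]{BCW} L.~Battistella, F.~Carocci and J.~Wise, \emph{Vector bundles on Olsson fans}, arXiv:2602.05685.

\bibitem[BW15]{BW} M.~Bridson and H.~Wilton, \emph{The triviality problem for profinite completions}, Invent. Math. 202 (2015).

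\bibitem[EGA]{EGA} A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES 28 (1966) and 32 (1967).

\bibitem[Gro17]{Gro} P.~Gross, \emph{Tensor generators on schemes and stacks}, Algebr. Geom. 4 (2017).

\bibitem[HR14]{HRHilb} J.~Hall and D.~Rydh, \emph{The Hilbert stack}, Adv. Math. 253 (2014).

\bibitem[HR16]{HRMV} J.~Hall and D.~Rydh, \emph{Mayer--Vietoris squares in algebraic geometry}, arXiv:1606.08517.

\bibitem[HR19]{HR} J.~Hall and D.~Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory 13 (2019).

\bibitem[Hig51]{Hig} G.~Higman, \emph{A finitely generated infinite simple group}, J. London Math. Soc. 26 (1951).

\bibitem[HK26]{HK} S.~Huang and K.~Kaveh, \emph{Moduli of toric principal bundles}, arXiv:2604.08929.

\bibitem[KMT22]{KMT} K.~Kaveh, C.~Manon and B.~Tsvelikhovskiy, \emph{Toric vector bundles over a discrete valuation ring and Bruhat--Tits buildings}, arXiv:2208.04299.

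\bibitem[LS08]{LS} C.~Lundkvist and R.~Skjelnes, \emph{Non-effective deformations of Grothendieck's Hilbert functor}, Math. Z. 258 (2008).

\bibitem[Neu67]{Neu} H.~Neumann, \emph{Varieties of groups}, Springer, 1967.

\bibitem[Ols03]{Ols} M.~Olsson, \emph{Logarithmic geometry and algebraic stacks}, Ann. Sci. \'Ec. Norm. Sup\'er. 36 (2003).

\bibitem[Pay08]{Pay} S.~Payne, \emph{Moduli of toric vector bundles}, Compos. Math. 144 (2008).

\bibitem[Sta]{Stacks} The Stacks project authors, \emph{The Stacks project}.

\bibitem[Tot04]{Tot} B.~Totaro, \emph{The resolution property for schemes and stacks}, J. Reine Angew. Math. 577 (2004).

\end{thebibliography}

\end{document}
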